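\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{v_1^{-1}\pi}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{From representation theory to homotopy exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Let $p$ be an odd prime, let $\nu=\nu_p$ be the $p$-adic valuation, and localize all spaces at $p$. The homotopy exponent $\exp_p(X)$ of a space $X$ is the least $e$ such that $p^e$ annihilates the torsion in $\pi_*(X)$. The $H$-space exponent $h_p(X)$ is the least $e$ such that the $p^e$-power map of some iterated loop space $\Om^LX$ is null-homotopic. The latter bounds the orders of elements in all high-dimensional homotopy groups of $X$ with arbitrary coefficients, and in its periodic homotopy groups of every positive height. For $S^{2n+1}$ both numbers equal $n$ (\cite{CMN}, \cite{N}, \cite{Gr}).

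In \cite{D}, Davis computed $\vp_*(E_8;5)$ and $\vp_*(E_8;3)$, the last unknown odd-primary $v_1$-periodic homotopy groups of a compact simple Lie group. For a simply-connected compact Lie group $G$, let $I$ be the augmentation ideal of its representation ring, and let
$$N_p(G)=\operatorname{coker}(\lambda^p:I/I^2\to I/I^2).$$
This is a finite $p$-group, and we write $p^{e_p(G)}$ for its exponent. The calculation in \cite{D} rests on Bousfield's theorem (\cite{Bo}) that the groups $\vp_*(G;p)$ are dual to kernels and cokernels of certain endomorphisms of $N_p(G)$. In particular, they are annihilated by $p^{e_p(G)}$.

The groups found in \cite{D} are exact values, and we go beyond them by removing the $v_1$-localization. With one possible exception, we will show that $p^{e_p(G)}$ annihilates all of the torsion in the actual homotopy groups of a compact simple Lie group, and that $e_p(G)$ is precisely its $H$-space exponent. The best earlier results known to us are the following.
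\begin{itemize}
\item $\exp_p(SU(n))\ge n-1+\nu(\lfloor n/p\rfloor!)$ (Davis and Sun, \cite{DS}).
\item $h_p(SU(n))\ge n-1+\nu((n-1)!)$ (Fisher, \cite{F}, as a consequence of his proof of a conjecture of Bousfield).
\item $\exp_p(SU(n))\le n-1+\nu((n-1)!)$ if $n<p^2+p$, with an upper bound quadratic in $n$ for larger $n$ (Davis and Theriault, \cite{DT}).
\item Upper bounds for $\exp_p(G)$ for the exceptional groups, other than $E_7$ and $E_8$ at $3$, tabulated in \cite{DT}. They include Theriault's results $\exp_3(F_4)=12$ and $\exp_5(E_8)\le31$ (\cite{T1}, \cite{T2}).
\item $\exp_3(E_7)\le23$ (Theriault, \cite{T3}).
\end{itemize}

Here is our main theorem.

\begin{thm}\label{main}
Let $G$ be a simply-connected compact simple Lie group and $p$ an odd prime. Then $e_p(G)=m+\nu(d)$, where $m$ and $d$ are as follows.
$$\begin{array}{l|c|l}
G&m&d\\ \hline
SU(n)&n-1&(n-1)!\\
Sp(n),\ Spin(2n+1),\ Spin(2n+2)&2n-1&(2n-1)!\\
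G_2&5&3\cdot5\\
F_4,\ E_6&11&3\cdot5\cdot7\cdot11\\
E_7&17&3^5\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\\
E_8&29&3^{10}\cdot5^2\cdot7^3\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29
\end{array}$$
In all cases $h_p(G)\ge e_p(G)$. If $(G,p)\ne(E_8,3)$, then
$$\exp_p(G)\le h_p(G)=e_p(G).$$
\end{thm}

The largest cyclic groups in Theorems 1.1 and 1.2 of \cite{D} have orders $5^{30}$ and $3^{30}$. For these two cases we obtain the following result.

\begin{cor}\label{e8}
We have $h_5(E_8)=31$ and $h_3(E_8)\ge39$. For every sufficiently large $L$, there are finite complexes $A$ and $A'$ such that $[\Sigma^LA,E_8]$ has an element of order $5^{31}$ and $[\Sigma^LA',E_8]$ has an element of order $3^{39}$.
\end{cor}

For ordinary homotopy groups, the upper bounds which are new are those for the classical groups of large rank and for $E_7$ at $3$.

\begin{cor}\label{ordinary}
We have $\exp_3(E_7)\le22$, and for all $n\ge2$ and all odd $p$,
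$$\exp_p(SU(n))\le n-1+\nu((n-1)!).$$
\end{cor}

Together with \cite{DS}, this shows that $\exp_p(SU(n))$ grows linearly in $n$, and it determines this number to within a factor $p/(p-1)$. For example, $\exp_3(SU(100))$ was known to lie between $114$ and $1228$; it is at most $147$.

Two matters are left open. We obtain no upper bound for $(E_8,3)$, because we know no resolution by spheres of any iterated loop space of $E_8$ at this prime. Also, we do not determine $\exp_p(G)$ itself. For instance, $\exp_5(E_8)$ may still be either $30$ or $31$, although Corollary \ref{e8} shows that no argument which is valid with arbitrary coefficients can give $30$.

The lower bounds are proved in Section \ref{rep}, from \cite{Bo} and the Adams operations computed in \cite{D}. Section \ref{fib} contains the facts about fibrations which we need. The main new argument is in Section \ref{SU}. The induction in \cite{DT} loses a factorial at each of the fibrations $SU(i)\to SU(i+1)\to S^{2i+1}$, and the losses accumulate. We let an unstable Adams operation act on the whole tower. Its eigenvalues on the spheres are distinct, so Lagrange interpolation treats each sphere separately and replaces the sum of the losses by a maximum. The use of these eigenvalues mod $p$ to split Lie groups goes back to \cite{W}; here we use their $p$-adic distances.

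The exceptional groups are treated in Sections \ref{free}, \ref{five}, and \ref{three}. Except for $(E_7,3)$, the upper bounds there are $H$-space versions of those in \cite{DT}, \cite{T1}, and \cite{T2}, and they rely on the same fibrations.

\section{Representation theory and lower bounds}\label{rep}

In this section we prove that, for all $G$ and $p$ in Theorem \ref{main},
\begin{equation}\label{lower}
h_p(G)\ge e_p(G)\ge m+\nu(d).
\end{equation}

Let $M(G)=PK^1(G;\Z_p)$, with Adams operations normalized so that $\psi^k=k^n$ on $K^1(S^{2n+1})$. By \cite[\S2]{D}, there is an isomorphism $M(G)\approx(I/I^2)\otimes\Z_p$ under which $\psi^p$ corresponds to $\lambda^p$. Thus $N_p(G)\approx M(G)/\psi^pM(G)$.

Bousfield's functor $\Phi$ from pointed spaces to spectra preserves fibrations and finite products, and by \cite[6.3, 8.1]{Bo} it satisfies
\begin{equation}\label{Phi}
K^1(\Phi G;\Z_p)\approx M(G)/\psi^pM(G).
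\end{equation}
It carries the $p^e$-power map of $\Om^LG$ to $p^e$ times the identity of $\Sigma^{-L}\Phi G$. If this power map is null, then $p^e$ annihilates (\ref{Phi}). This proves the first inequality in (\ref{lower}).

The second sentence of Corollary \ref{e8} follows from (\ref{lower}). Indeed, for large $L$ the space $\Om^LG$ has finite homotopy groups, so an essential map into it is essential on some finite subcomplex. Apply this to the $p^{e_p(G)-1}$-power map.

The operation $\psi^p$ is invertible on $M(G)\otimes\Q$, and $e_p(G)$ is the least $e$ for which
\begin{equation}\label{inv}
p^e(\psi^p)^{-1}M(G)\subset M(G).
\end{equation}
Rationally $\psi^k=\sum_jk^jE_j$, where the $E_j$ are orthogonal projections which do not depend on $k$. Hence a formula for $(\psi^p)^{-1}$ is obtained by putting $k=1/p$ in a formula for $\psi^k$.

\begin{prop}\label{classlow}
If $G$ is classical, then $e_p(G)\ge m+\nu(m!)$.
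\end{prop}

\begin{proof}
For $SU(n)$ this is essentially Fisher's result (\cite{F}). We have $M(SU(n))=x\Z_p[x]/(x^n)$ with $\psi^k(x)=(1+x)^k-1$. The coefficient of $x^m$ in $(\psi^p)^{-1}x$ is $\binom{1/p}{m}$, which has valuation $-m-\nu(m!)$.

Next let $m=2n-1$, and write $M(SU(2n))=M^+\oplus M^-$ for the eigenspaces of $\psi^{-1}$. Restriction $M(SU(2n))\to M(Sp(n))$ is onto, since it is onto for representation rings. The target is free of rank $n$, and $\psi^{-1}=-1$ on it. So $M^-\approx M(Sp(n))$. The class $y=(1+x)-(1+x)^{-1}$ lies in $M^-$, and the coefficient of $x^m$ in $(\psi^p)^{-1}y$ is
$$\binom{1/p}{m}-\binom{-1/p}{m}=\frac1{p^m\,m!}\Bigl(\prod_{j=0}^{m-1}(1-jp)+\prod_{j=0}^{m-1}(1+jp)\Bigr).$$
The last factor is $2$ mod $p$, which gives the claim for $Sp(n)$.

The spin groups follow by (\ref{Phi}) from the $p$-local equivalences
\begin{equation}\label{harris}
Spin(2n+1)\simeq Sp(n),\qquad Spin(2n+2)\simeq Spin(2n+1)\times S^{2n+1}
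\end{equation}
(see \cite{H1} and \cite[\S1]{DT}).
\end{proof}

\begin{prop}\label{exclow}
If $G$ is exceptional, then $e_p(G)\ge m+\nu(d)$. Moreover, $e_3(E_8)=39$.
\end{prop}

\begin{proof}
Propositions 3.7--3.11 of \cite{D} give an integral basis $\{y_1,\ldots,y_m\}$ of $PK^1(G)$, indexed by the exponents of $G$, and the operations $\psi^k$ on it. Since $\psi^k(y_m)=k^my_m$, we have $e_p(G)\ge m$. This settles the primes which do not divide $d$.

The coefficient of $y_m$ in $\psi^k(y_1)$ is a polynomial $\sum_{j\le m}b_jk^j$, with the following leading coefficient.\footnote{For $E_8$, the subscript and the exponent $29$ in this term are misprinted as $27$ in the 1998 version of \cite{D}. At $p=3$ and $p=5$ the conclusion can also be read from Propositions 6.1 and 3.5 there.}
$$\begin{array}{c|l}
G&b_m\\ \hline
G_2&-1/30\\
F_4&-1/147840\\
E_6&67/147840\\
E_7&8118218221/926269344000\\
E_8&-205974908943845743817/8178638022847247155200
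\end{array}$$
These fractions are in lowest terms, and their denominators are $2d$, $2^7d$, $2^7d$, $2^8d$, and $2^{19}d$. The odd part of the denominator of every other $b_j$ divides $d$. So if $p$ divides $d$, the term $b_mp^{-m}$ has strictly smaller valuation than the other terms $b_jp^{-j}$, and their sum has valuation $-m-\nu(d)$. Now apply (\ref{inv}).

In the $3$-local formulas for $E_8$ in \cite[6.1]{D}, every denominator divides $3^{10}$ and every exponent of $k$ is at most $29$. Hence $e_3(E_8)\le39$.
\end{proof}

\section{Exponents in fibrations over spheres}\label{fib}

In this section we set up a notation which treats $h_p$ and $\exp_p$ together. For pointed spaces $A$ and $X$, let
$$\{A,X\}=\operatorname{colim}_L[\Om^LA,\Om^LX].$$
This is a $\Z_{(p)}$-module. Composition is bilinear, since every class is represented by a loop map. Therefore $h_p(X)\le e$ if and only if $p^e\{A,X\}=0$ for all $A$. Clearly $h_p(\Om X)=h_p(X)$, and $h_p$ of a finite product is the maximum over the factors. A fibration $F\to E\to B$ gives an exact sequence $\{A,F\}\to\{A,E\}\to\{A,B\}$, and so
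\begin{equation}\label{sum}
h_p(E)\le h_p(F)+h_p(B).
\end{equation}

From now on, $T$ denotes either one of the functors $\{A,-\}$, or the torsion subgroup of $\pi_k(-)$ for some $k\ge2$. We use the same letter for a map and for the homomorphism which it induces on $T$. In either case $T(S^1)=0$, and we have the following properties.
\begin{itemize}
\item[(T1)] If $F\to E\to B$ is a fibration and $F\to E$ is injective on rational homotopy groups, then $T(F)\to T(E)\to T(B)$ is exact.
\item[(T2)] A self-map of $S^{2n+1}$ of positive integer degree $a$ induces multiplication by $a$.
\item[(T3)] $p^nT(S^{2n+1})=0$. There is a map $\phi:\Om^2S^{2n+1}\to S^{2n-1}$ whose composite $E^2\phi$ with the double suspension induces multiplication by $p$.
\end{itemize}
The hypothesis in (T1) guarantees that a preimage of a torsion class is torsion. Property (T2) holds because $S^{2n+1}$ is a $p$-local $H$-space, so that its degree $a$ map is its $a$th power map. Property (T3) is the theorem of Cohen, Moore, and Neisendorfer (\cite{CMN} for $p\ge5$, \cite{N} for $p=3$).

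The case $j=0$ of the next result is Theriault's lemma (\cite[2.2]{T1}, \cite[2.1]{DT}). The case $j=1$ allows us to use maps to spheres which exist only after looping and which need not be $H$-maps.

\begin{prop}\label{step}
Let $j=0$ or $1$, and $n>j$. Suppose that
$$F\xrightarrow{\ i\ }E\xrightarrow{\ q\ }\Om^{2j}S^{2n+1}$$
is a fibration with $p^t\pi_{2n-2j}(F)=0$. Then there is a map $x:S^{2n+1-2j}\to E$ such that every $z\in T(E)$ satisfies
$$p^{t+j}z=x(y)+i(w)$$
for some $y\in T(S^{2n+1-2j})$ and $w\in T(F)$. Consequently
$$h_p(E)\le t+\max(n,\,h_p(F)+j).$$
\end{prop}

\begin{proof}
Let $x$ be a lift of $p^t$ times the bottom homotopy class of the base. Its existence shows that $q$ is onto on rational homotopy groups, so (T1) applies. Put $y=q(z)$ if $j=0$, and $y=\phi q(z)$ if $j=1$. By (T2) and (T3), $qx(y)=p^{t+j}q(z)$, and (T1) provides $w$. When $T=\{A,-\}$, both $y$ and $w$ are annihilated by $p^{\max(n-j,\,h_p(F))}$.
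\end{proof}

\section{Determination of $h_p(SU(n))$}\label{SU}

In this section we prove the following result. With (\ref{lower}), it gives Theorem \ref{main} for $SU(n)$. The other classical groups then follow from (\ref{harris}) and the fact that $Sp(n)$ is a $p$-local retract of $SU(2n)$ (\cite{H1}).

\begin{thm}\label{SUthm}
If $m\ge1$ and $e=m+\nu(m!)$, then $p^eT(SU(m+1))=0$.
\end{thm}

Let $T_i=T(U(i+1))\approx T(SU(i+1))$, so that $T_0=0$. By (T1) there are exact sequences
\begin{equation}\label{exact}
T_{i-1}\longrightarrow T_i\xrightarrow{\ q_i\ }T(S^{2i+1}).
\end{equation}
Completion at $p$ does not change $T$ of a unitary group or a sphere, since the homotopy groups of these spaces are finitely generated and almost all finite. We may therefore complete them.

Let $r>1$ be an integer which generates $(\Z/p^2)^\times$, and let $a_i=r^{i+1}$. Sullivan (\cite{S}) constructed self-maps of the spaces $BU(n)^\wedge_p$ which multiply $H^{2k}(-;\Z_p)$ by $r^k$. They come from a single Galois automorphism acting on the Grassmannians, and so they commute up to homotopy with the maps $BU(i)\to BU(i+1)$. For each $i$ we obtain a self-map $\psi$ of the completed fibration sequence
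$$U(i)\to U(i+1)\xrightarrow{\ q_i\ }S^{2i+1}\to BU(i)\to BU(i+1).$$
On the unitary groups it is the loop of Sullivan's map. On $S^{2i+1}$ it has degree $a_i$, because the fundamental class transgresses to the top Chern class. Thus (\ref{exact}) is a sequence of $\Z_{(p)}[\psi]$-modules, and $\psi=a_i$ on its last term by (T2).

By Bott's theorem (\cite{Bott}), $\pi_{2i+1}(U(i+1))$ is infinite cyclic, with a generator $c_i$ such that $q_ic_i$ has degree $i!$. Since $q_i$ is injective on this group and on its completion, $\psi c_i=a_ic_i$.

For $1\le i\le m$, define polynomials
$$f_i(X)=\prod_{1\le k<i}(X-a_k),\qquad g_i(X)=\prod_{i<k\le m}(X-a_k),\qquad P_i=f_ig_i.$$

\begin{prop}\label{ops}
Let $1\le i\le m$.
\begin{itemize}
\item[(a)] $f_i(\psi)T_{i-1}=0$.
\item[(b)] $g_i(\psi)T_m$ is contained in the image of $T_i$.
\item[(c)] $i!\,f_i(\psi)z=f_i(a_i)\,c_iq_i(z)$ for all $z\in T_i$.
\end{itemize}
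\end{prop}

\begin{proof}
By (\ref{exact}), $(\psi-a_k)T_k$ is contained in the image of $T_{k-1}$. Iterating this gives (b), and also (a), since $T_0=0$. For (c), the element $i!\,z-c_iq_i(z)$ is in the kernel of $q_i$. It therefore comes from $T_{i-1}$ and is annihilated by $f_i(\psi)$. Finally, $f_i(\psi)c_i=f_i(a_i)c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SUthm}]
Recall that $\nu(r^k-1)$ equals $1+\nu(k)$ if $p-1$ divides $k$, and is $0$ otherwise. For $b\ge0$, it follows that
\begin{equation}\label{gamma}
\gamma(b):=\sum_{k=1}^b\nu(r^k-1)=\sum_{s\ge0}\Bigl\lfloor\frac b{(p-1)p^s}\Bigr\rfloor\le\frac{pb}{(p-1)^2}\le b.
\end{equation}
We have $\nu(f_i(a_i))=\gamma(i-1)$ and $\nu(g_i(a_i))=\gamma(m-i)$. Let
$$\epsilon_i=i+\nu(i!)-\gamma(i-1).$$

Multiply Proposition \ref{ops}(c) by $p^{i-\gamma(i-1)}$, which is an integer by (\ref{gamma}). The right side becomes a unit times $c_i(p^iq_i(z))$, which is $0$ by (T3). Hence $p^{\epsilon_i}f_i(\psi)T_i=0$. By Proposition \ref{ops}(b),
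\begin{equation}\label{kill}
p^{\epsilon_i}P_i(\psi)T_m=0.
\end{equation}

Lagrange interpolation at the distinct points $a_1,\ldots,a_m$ gives the polynomial identity
\begin{equation}\label{lagr}
p^e=\sum_{i=1}^m\frac{p^e}{P_i(a_i)}\,P_i(X).
\end{equation}
Since $\gamma(m-i)\le m-i$ and $\nu(m!)\ge\nu(i!)$, the coefficients satisfy
$$\nu\bigl(p^e/P_i(a_i)\bigr)=m+\nu(m!)-\gamma(i-1)-\gamma(m-i)\ge\epsilon_i\ge0.$$
So we may substitute $\psi$ for $X$ in (\ref{lagr}). By (\ref{kill}), each term on the right then annihilates $T_m$.
\end{proof}

\section{Determination of $h_p(G)$ in the torsion-free exceptional cases}\label{free}

In this section $G$ is exceptional and its integral homology has no $p$-torsion. Thus $p\ge3$ for $G_2$, $p\ge5$ for $F_4$, $E_6$, and $E_7$, and $p\ge7$ for $E_8$.

For all exceptional pairs other than $(E_7,3)$ and $(E_8,3)$, the inequality $\exp_p(G)\le m+\nu(d)$ is in \cite[Table 1]{DT}. For those pairs, here and in the next two sections, only the bound for $h_p(G)$ remains to be proved.

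We say that $B_s$ is a \emph{tower of type} $(n_1,\ldots,n_s)$ if there are fibrations $B_{k-1}\to B_k\to S^{2n_k+1}$ for $1\le k\le s$, with $B_0$ a point, where $n_1<\cdots<n_s$ are positive and congruent mod $p-1$.

\begin{prop}\label{tower}
If $B_s$ is such a tower and $n_s-n_1<p(p-1)$, then $h_p(B_s)\le n_s+s-1$.
\end{prop}

\begin{proof}
For $k<s$ we have $\pi_{2n_s}(S^{2n_k+1})\approx\Z/p$ by \cite[13.4]{To}. So $p^{s-1}$ annihilates $\pi_{2n_s}(B_{s-1})$. The hypothesis implies $s\le p$, and by induction $h_p(B_{s-1})\le n_{s-1}+s-2\le n_s$. Now apply Proposition \ref{step} with $j=0$.
\end{proof}

By \cite{MNT} (see the list in \cite[1.1]{BDM}), $G$ is a product of towers, one for each residue class mod $p-1$ of its exponents. Each satisfies $n_s-n_1<p(p-1)$. For the towers which do not contain the top exponent $m$, the number $n_s+s-1$ is at most $1$, $8$, $9$, $15$, and $26$ for $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$, respectively. This is less than $m$.

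For the remaining tower, $n_s=m$, and $s-1$ is the number of multiples of $p-1$ in the following list of the differences between $m$ and the other exponents.
$$\begin{array}{c|l}
G_2&4\\
F_4&4,6,10\\
E_6&3,4,6,7,10\\
E_7&4,6,8,10,12,16\\
E_8&6,10,12,16,18,22,28
\end{array}$$
This number equals $\nu(d)$, except for $(E_7,5)$. In that case the tower is a factor of $SU(18)$ (\cite[Table 1]{DT}), and Theorem \ref{SUthm} gives the bound $17+\nu_5(17!)=20$. Hence $h_p(G)\le m+\nu(d)$ in all the torsion-free cases.

\section{Calculation of $h_5(E_8)$}\label{five}

In this section we first treat Harper's spaces and then $E_8$ at $5$. We write $\wt X$ for the $3$-connected cover of $X$, and $B(a,b)$ for an $S^a$-bundle over $S^b$ with attaching map $\alpha_1$. Cohomology has coefficients in $\F_p$.

Let $p=3$ or $5$, and put $n=p^2+p-1$, so that $n=11$ or $29$. Harper's $H$-space $K=K_p$ (\cite{Ha}) has
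$$H^*(K)=\Lambda(x_3,x_{2p+1})\otimes\F_p[x_{2p+2}]/(x_{2p+2}^p),$$
with $x_{2p+1}=\mathcal P^1x_3$ and $x_{2p+2}=\beta x_{2p+1}$. With $B=B(3,2p+1)$, there are fibrations
\begin{equation}\label{harper}
B\to K\to J,\qquad S^{2p+1}\to\Om J\to\Om S^{2n+1}.
\end{equation}
For $p=3$ we may take $J$ to be the Cayley plane (\cite{BD}, \cite[1.2]{DM}). For $p=5$, it is the James space $J_4(S^{12})$, and the second fibration is Toda's (see \cite{Tel}, \cite{T1}).

We also need the standard calculations
\begin{equation}\label{covers}
\begin{aligned}
H^*(\wt B)&=\F_p[y_{2p^2}]\otimes\Lambda(y_{2p+1},\beta y_{2p^2}),\\
H^*(\wt K)&=\F_p[y_{2p^2}]\otimes\Lambda(\beta y_{2p^2},y_{2n+1}).
\end{aligned}
\end{equation}
They come from the Serre spectral sequences with fiber $K(\Z,2)$. If $u$ is the fundamental class of the fiber, then $u$ and $u^p$ kill $x_3$ and $x_{2p+1}$, while $u^{p^2}$ survives to $y_{2p^2}$. For $K$, the class $u^{p-1}x_3$ kills $x_{2p+2}$ by Kudo's theorem.

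Let $R$ be the fiber of the composite $q:\Om K\to\Om J\to\Om S^{2n+1}$, and let $P$ be the Moore space $S^{2p^2-1}\cup_pe^{2p^2}$. The group $\pi_{2n-1}(P)$ is stable, and so is annihilated by $p$.

\begin{prop}\label{R}
We have $h_p(R)\le3$ and $\pi_{2p^2-1}(R)\approx\Z/p$. Any map $P\to R$ which is onto on $\pi_{2p^2-1}$ is onto on $\pi_{2n-1}$.
\end{prop}

\begin{proof}
By (\ref{harper}), $R$ is the fiber of the composite $g:S^{2p+1}\to\Om J\to B$. Since $\pi_{2p+1}(K)=0$ by (\ref{covers}), $g$ generates $\pi_{2p+1}(B)$. Its projection to $S^{2p+1}$ therefore has degree $p$, after multiplying $g$ by a unit. This gives a fibration $\Om S^3\to R\to Q$, where $Q$ is the fiber of the degree $p$ map of $S^{2p+1}$. In the exact sequence
$$\{A,\Om S^{2p+1}\}\to\{A,Q\}\to\{A,S^{2p+1}\},$$
the images of both homomorphisms are annihilated by $p$. Hence $h_p(Q)\le2$, and $h_p(R)\le3$ by (\ref{sum}).

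Lift $g$ to $\wt B$, and let $C$ be the mapping cone of the lift. By (\ref{covers}), $C$ is obtained from $\Sigma P$ by attaching cells of dimension at least $2n+3$. The pair $(\wt B,S^{2p+1})$ is $(2p^2-1)$-connected. By the Blakers--Massey theorem, the natural map from the $2$-connected cover of $R$ to $\Om C$ is an isomorphism on $\pi_k$ for $k\le2n$. In particular, $\pi_{2p^2-1}(R)\approx\Z/p$.

A map $P\to R$ which is onto on this group yields a map $\Sigma P\to C$ which is a homology isomorphism below dimension $2n+3$. The latter is an isomorphism on $\pi_{2n}$. Since $\pi_{2n-1}(P)\approx\pi_{2n}(\Sigma P)$, the last claim follows.
\end{proof}

Such a map $P\to R$ exists, so $p\,\pi_{2n-1}(R)=0$. Apply Proposition \ref{step}, with $j=t=1$, to $\Om R\to\Om^2K\to\Om^2S^{2n+1}$. We obtain
\begin{equation}\label{hK}
h_p(K_p)\le1+\max(n,4)=p^2+p.
\end{equation}

Now let $p=5$. By \cite{W}, $E_8\simeq W\times Y$, where
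$$H^*(W)=\Lambda(x_3,x_{11},x_{27},x_{35})\otimes\F_5[x_{12}]/(x_{12}^5),\qquad H^*(Y)=\Lambda(x_{15},x_{23},x_{39},x_{47}),$$
with $x_{11}=\mathcal P^1x_3$ and $x_{12}=\beta x_{11}$. The next two propositions, together with (\ref{lower}), show that $h_5(E_8)=31$.

\begin{prop}
$h_5(W)\le31$.
\end{prop}

\begin{proof}
Let $B'=B(27,35)$. Theriault (\cite[1.1]{T2}) constructed a fibration $\Om K\to B'\to W$. Let $\delta:\Om W\to\Om K$ be its connecting map, and let $R'$ be the fiber of $q\delta:\Om W\to\Om S^{59}$. There is a fibration
\begin{equation}\label{Rprime}
\Om B'\to R'\to R.
\end{equation}
By (\ref{sum}) and Propositions \ref{tower} and \ref{R}, $h_5(R')\le18+3=21$. We will show that $25\,\pi_{57}(R')=0$. Proposition \ref{step} with $j=1$ and $t=2$ then gives $h_5(W)\le2+\max(29,22)=31$.

Theriault's fibration shows that $\wt W$ is $26$-connected. So the bottom cell of $W$ extends to a map $B\to W$, and the resulting map $\wt B\to\wt W$ extends over the mapping cone $C$. Let $\omega\in\pi_{50}(\wt W)$ be the restriction of this extension to the bottom cell of $C$. Then $5\omega=0$.

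In the Serre spectral sequence of $K(\Z,2)\to\wt W\to W$, the class $u^{25}$ is transgressive. It survives, because $H^{51}(W)$ is spanned by $x_3x_{12}^4$ and $x_{27}x_{12}^2$, and the multiples of $x_{12}$ have been killed earlier. Let $y\in H^{50}(\wt W)$ restrict to $u^{25}$. Then $y$ has nonzero image in $H^{50}(\wt B)$, hence in $H^{50}(C)$, and so $\omega^*y\ne0$.

Since $H^{50}(B')=0$, the class $\omega$ does not come from $B'$. Thus $\delta_*\omega\ne0$ in $\pi_{49}(\Om K)\approx\pi_{49}(R)\approx\Z/5$. As an element of order $5$ in $\pi_{49}(\Om W)\approx\pi_{49}(R')$, the class $\omega$ extends to a map $P\to R'$. By Proposition \ref{R}, the composite $P\to R'\to R$ is onto on $\pi_{57}$.

By (\ref{Rprime}), $\pi_{57}(R')$ is therefore generated by the images of $\pi_{57}(P)$ and $\pi_{58}(B')$. The first of these groups is annihilated by $5$. The second is annihilated by $25$, since $\pi_{58}(S^{27})\approx\pi_{58}(S^{35})\approx\Z/5$.
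\end{proof}

\begin{prop}
$Y$ is a tower of type $(7,11,19,23)$, and so $h_5(Y)\le26$.
\end{prop}

\begin{proof}
As a retract of $E_8$, $Y$ is an $H$-space. Its cohomology generators are primitive for dimensional reasons. So its squaring map $\sigma$ multiplies a product of $\ell$ generators by $2^\ell$. The self-map $\prod_{\ell=2}^4(\Sigma\sigma-2^\ell)$ of $\Sigma Y$ then multiplies the suspended generators by a unit, and kills the suspended decomposables. Its telescope has cells only in dimensions $16$, $24$, $40$, and $48$. Pinching onto the top cell gives a map $\Sigma Y\to S^{48}$. Using the retraction $\Om S^{48}\to S^{47}$, we obtain a map $Y\to S^{47}$ which is nonzero on $H^{47}$.

The fiber has cohomology $\Lambda(x_{15},x_{23},x_{39})$. The obstructions to realizing $x_{39}$ by a map to $S^{39}$ lie in the $5$-primary stable stems $14$, $22$, and $37$, which are zero. The next fiber has cohomology $\Lambda(x_{15},x_{23})$. It maps to $S^{23}$ with fiber $S^{15}$, since the only obstruction is in the $14$-stem. Proposition \ref{tower} now applies.
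\end{proof}

\section{The groups $F_4$, $E_6$, and $E_7$ at the prime 3}\label{three}

In this section $p=3$. By \cite[4.4.1]{Ha}, $F_4\simeq K_3\times B(11,15)$. Hence $h_3(F_4)\le12$, by (\ref{hK}) and Proposition \ref{tower}.

By \cite{H2}, $E_6\simeq F_4\times E_6/F_4$. The second factor has cohomology $\Lambda(x_9,x_{17})$, and it is a tower of type $(4,8)$ because $\pi_{25}(S^{17})=0$. Thus $h_3(E_6)\le12$.

For $E_7$ we need some low-dimensional information about $F_4$.

\begin{prop}\label{piF4}
If $k=18$, $26$, or $34$, then $27\,\pi_k(F_4)=0$.
\end{prop}

\begin{proof}
The $3$-primary stable stems $3$, $7$, $15$, and $19$ are $\Z/3$, and the stems $8$ and $16$ are zero. The $11$-stem is $\Z/9$, and the $23$-stem is $\Z/9\oplus\Z/3$. (See \cite[A3]{R}.)

By (\ref{covers}), the $35$-skeleton of $\wt K_3$ is $S^{18}\cup_3e^{19}\cup e^{23}$, whose homotopy groups are stable through dimension $34$. So $\pi_k(K_3)$ has order at most $3$, $9$, and $27$ in the three cases.

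The groups $\pi_k(S^{11})$ and $\pi_k(S^{15})$ are stable, with the possible exception of $\pi_{34}(S^{11})$. The fiber of $S^{11}\to\Om^2S^{13}$ agrees with $S^{33}\cup_3e^{34}$ in this range, and so its $\pi_{34}$ is zero. Hence $\pi_{34}(S^{11})$ injects into $\pi_{36}(S^{13})$, which is the stable $23$-stem. It follows that $\pi_k(B(11,15))$ is annihilated by $3\cdot3$, $3\cdot9$, and $9\cdot3$ in the three cases.
\end{proof}

The following result completes the proof of Theorem \ref{main}, and with it that of Corollaries \ref{e8} and \ref{ordinary}.

\begin{prop}
$3^{22}\,T(\Om^2E_7)=0$. Hence $h_3(E_7)\le22$ and $\exp_3(E_7)\le22$.
\end{prop}

\begin{proof}
Theriault (\cite{T3}) proved that $E_7/F_4$ is spherically resolved at $3$, by spheres of dimensions $19$, $27$, and $35$. Let $Z=\Om^2(E_7/F_4)$. We use only the consequence that there are fibrations
$$\Om^2S^{19}\xrightarrow{\ i'\ }V\to\Om^2S^{27},\qquad V\xrightarrow{\ i\ }Z\to\Om^2S^{35}.$$
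Here $\pi_{24}(\Om^2S^{19})\approx\Z/3$, and $\pi_{32}(V)$ has order at most $9$. So Proposition \ref{step} applies with $j=1$, and with $t=1$ and $t=2$, respectively. Let $x':S^{25}\to V$ and $x_{33}:S^{33}\to Z$ be the maps which it provides. Put
$$x_{25}=ix':S^{25}\to Z,\qquad x_{17}=ii'E^2:S^{17}\to Z.$$

Let $\rho:\Om^2E_7\to Z$ be the projection, and let $z\in T(\Om^2E_7)$. By Proposition \ref{step} and (T3), we may write successively
$$27\rho(z)=x_{33}(y)+i(w),\qquad 9w=x'(y')+i'(w'),\qquad 3w'=E^2\phi(w').$$
Hence
$$3^6\rho(z)=x_{33}(y_{33})+x_{25}(y_{25})+x_{17}(y_{17}),$$
where $y_{33}=27y$, $y_{25}=3y'$, and $y_{17}=\phi(w')$. The groups $T(S^{33})$, $T(S^{25})$, and $T(S^{17})$ are annihilated by $3^{16}$, $3^{12}$, and $3^8$. So each $y_k$ is annihilated by $3^{13}$.

The obstruction to lifting a class in $\pi_k(Z)$ to $\Om^2E_7$ lies in $\pi_{k+1}(F_4)$. By Proposition \ref{piF4}, each $27x_k$ lifts to a map $\bar x_k:S^k\to\Om^2E_7$. By (T2), the element
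\begin{equation}\label{last}
3^9z-\bar x_{33}(y_{33})-\bar x_{25}(y_{25})-\bar x_{17}(y_{17})
\end{equation}
is in the kernel of $\rho$. The inclusion $F_4\to E_7$ is injective on rational homotopy groups, so by (T1) this element comes from $T(\Om^2F_4)$. That group is annihilated by $3^{12}$: for $T=\{A,-\}$ this was shown above, and for the torsion in homotopy groups it is Theriault's result $\exp_3(F_4)=12$ (\cite{T1}). Multiplying (\ref{last}) by $3^{13}$, we obtain $3^{22}z=0$.
\end{proof}

\end{document}
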